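\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\providecommand{\SL}{\operatorname{SL}}
\providecommand{\sym}{\operatorname{sym}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[Non-vanishing of Maass form $L$-functions]{A short proof of non-vanishing for half of the even Maass form $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balkanova, Huang and S\"odergren proved that $L_j(1/2)\neq0$ for at least $50\%$ of the even Hecke-Maass forms $u_j$ for $\SL(2,\mathbb Z)$, ordered by eigenvalue and counted without weights. We give a short proof of this theorem. Only the diagonal term of the Kuznetsov formula contributes to our mollified moments, and the estimate that shows this also removes the harmonic weight.
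\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about a family of $L$-functions is how many of its members are non-zero at the central point. For Maass forms in the eigenvalue aspect, the following answer is the main theorem of Balkanova, Huang and S\"odergren \cite[Theorem 1.1]{BHS}. The purpose of this paper is to give a simpler proof of it.

\begin{thm}\label{thm:main}
Let $u_j$ run over an orthonormal basis of Hecke-Maass cusp forms for $\SL(2,\mathbb Z)$, with Laplace eigenvalues $1/4+\kappa_j^2$ and $L$-functions $L_j(s)$. If $\epsilon>0$ and $T$ is large enough in terms of $\epsilon$, then
\begin{equation*}
\frac{\#\{u_j\text{ even}: L_j(1/2)\neq 0,\ \kappa_j\leq T \}}{\#\{u_j\text{ even}: \kappa_j\leq T \}} \geq \frac{1}{2}-\epsilon.
\end{equation*}
\end{thm}

For holomorphic forms the proportion $1/2$ is due to Iwaniec and Sarnak \cite{IS}. For Maass forms, Liu \cite{Liu} obtained an unspecified positive proportion. The proof in \cite{BHS} evaluates the second moment with Motohashi's explicit formula. It then removes the harmonic weight using a large sieve for symmetric squares, a subconvexity bound and the Kim-Sarnak bound, and follows Kowalski and Michel \cite{KM,KM2} in optimizing the mollifier. Liu and Qi \cite{LQ} replaced Motohashi's formula by Voronoi summation, keeping the harmonic weight in their result. All three papers on Maass forms also treat short intervals, which we do not consider here.

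Our proof also compares two mollified moments, but it needs none of these tools. There are three simplifications.

First, we average over the whole spectrum, including the odd forms and the Eisenstein series, with the same-sign Kuznetsov formula. The average of the $n$th Hecke eigenvalue is then negligible for $1<n\leq T^{4-\epsilon}$, by the trivial bound for Kloosterman sums (Lemma \ref{lem:orth}). This range covers $L(1/2)^2$ times the square of a mollifier of length almost $T$. So there is no off-diagonal term to evaluate.

Second, we write the mollifier in a basis that is orthogonal for the leading term of the second moment. Both moments then follow from a calculation at a single prime and the asymptotic formula for $\sum\mu^2(r)/\varphi(r)$ (Section \ref{sec:moments}).

Third, we remove the harmonic weight after applying the Cauchy-Schwarz inequality. The quantity being averaged is by then an indicator function. It is therefore enough to approximate $L_j(1,\sym^2)$ in mean by a fixed polynomial in finitely many Hecke eigenvalues (Section \ref{sec:remove}).

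Several ingredients come from earlier work. Motohashi \cite[Section 3.3]{Mot} uses the vanishing of the odd central values to work with only one Kuznetsov formula, in his case the opposite-sign one. The decay of the $J$-Bessel transform is well known; see \cite[Section 4]{Li}, \cite[Section 7]{You} and, for holomorphic forms, \cite{ILS}. The Sato-Tate model is used as in Cogdell and Michel \cite{CM}. The mollifier is a form of Selberg's diagonalization, which was applied to modular forms in \cite{IS,KM2}, and the separate treatment of small primes is the $W$-trick of sieve theory. The idea of replacing $L(1,\sym^2)$ by a short Dirichlet polynomial is from \cite{KM}.

\section{Notation and preliminary results}

We write $\epsilon$ for a small and $A$ for a large positive constant, not always the same, and implied constants may depend on both. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$. As usual, $\tau$ is the divisor function, $\varphi$ is Euler's function and $\sigma_{-1}(n)=\sum_{d|n}1/d$.

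The basis $\{u_j\}$ contains forms of both parities, and $\kappa_j>0$. Let $t_j(n)$ be the Hecke eigenvalues of $u_j$. The functions
\begin{equation*}
L_j(s)=\sum_{n\geq1}\frac{t_j(n)}{n^s},\qquad L_j(s,\sym^2)=\zeta(2s)\sum_{n\geq1}\frac{t_j(n^2)}{n^s}
\end{equation*}
continue to entire functions of polynomial growth in vertical strips (see \cite{GJ} for the second). Weyl's law for even forms (see \cite[Chapter 6]{Ven}) states that
\begin{equation}\label{eq:weyl}
\#\{u_j\text{ even}:\kappa_j\leq T\}\sim T^2/24.
\end{equation}

By \emph{the spectrum} we mean the union of $\{u_j\}$ and the set $\mathcal E$ of Eisenstein series $E(\cdot,1/2+i\kappa)$, $\kappa>0$. We regard $\kappa$, $t(n)$ and $L(s)$ as functions on the spectrum. Their values at $u_j$ are $\kappa_j$, $t_j(n)$ and $L_j(s)$, while on $\mathcal E$
\begin{equation*}
t(n)=\sum_{ab=n}(a/b)^{i\kappa},\qquad L(s)=\zeta(s+i\kappa)\zeta(s-i\kappa).
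\end{equation*}
In both cases $t(n)$ is real, and
\begin{equation}\label{eq:hecke}
t(m)t(n)=\sum_{d|(m,n)}t(mn/d^2),\qquad |t(n)|\leq\tau(n)\sqrt n.
\end{equation}
Put $\delta=1$ for odd cusp forms and $\delta=0$ otherwise. The functional equation is
\begin{gather}
\gamma(s)L(s)=(-1)^\delta\gamma(1-s)L(1-s),\label{eq:fe}\\
\gamma(s)=\pi^{-s}\Gamma\Big(\frac{s+\delta+i\kappa}2\Big)\Gamma\Big(\frac{s+\delta-i\kappa}2\Big).\notag
\end{gather}
In particular, $L_j(1/2)\neq0$ implies that $u_j$ is even. For $\kappa\geq1$ and real $v$ we have $\zeta(1+2i\kappa)^{-1}\ll\kappa^\epsilon$, as well as the convexity bounds
\begin{gather}
L(1/2+iv)\ll(\kappa+|v|)^{1/2+\epsilon},\qquad L(-3/2+iv)\ll(\kappa+|v|)^4,\label{eq:conv}\\
L_j(3/4+iv,\sym^2)\ll\kappa_j^{1/4+\epsilon}(1+|v|).\label{eq:convsym}
\end{gather}
See \cite[Chapter 5]{IK}, and \cite{Iwa} for the uniformity in $\kappa_j$.

Let $\nu$ be the measure on the spectrum with mass $\alpha_j=2/L_j(1,\sym^2)>0$ at $u_j$ and density $\frac2\pi|\zeta(1+2i\kappa)|^{-2}\,d\kappa$ on $\mathcal E$.

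\begin{lem}[The Kuznetsov trace formula]\label{lem:kuz}
Suppose that $h(r)$ is even, holomorphic and $O((1+|r|)^{-3})$ in the strip $|\Im r|\leq3/4$. Then for $n\geq1$
\begin{multline*}
\int h(\kappa)t(n)\,d\nu=\frac{\one_{n=1}}{\pi^2}\int_{\mathbb R}r\tanh(\pi r)h(r)\,dr\\
+\sum_{q\geq1}\frac{S(1,n;q)}{q}H\Big(\frac{4\pi\sqrt n}{q}\Big),
\end{multline*}
where the left side converges absolutely, $S(1,n;q)$ is the Kloosterman sum and
\begin{equation*}
H(x)=\frac{2i}{\pi}\int_{\mathbb R}J_{2ir}(x)\frac{rh(r)}{\cosh(\pi r)}\,dr.
\end{equation*}
\end{lem}
\begin{proof}
This is \cite[Theorem 2.2]{Mot} with $m=1$.
\end{proof}

Taking $n=1$ and $h(r)=(1+r^2)^{-3/2}$ shows that $\int(1+\kappa)^{-3}d\nu<\infty$. We also use the Mehler-Sonine formula \cite[6.21 (12)]{Wat} in the form
\begin{equation}\label{eq:mehler}
J_{2ir}(x)-J_{-2ir}(x)=\frac{2\sinh(\pi r)}{\pi i}\int_{\mathbb R}\cos(x\cosh u)e^{2iru}\,du.
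\end{equation}
This completes the list of quoted results.

Our cutoff function is
\begin{equation*}
V(x)=\frac1{2\pi i}\int_{(2)}x^{-s}e^{s^2}\frac{ds}s=\frac1{2\sqrt\pi}\int_{\log x}^\infty e^{-v^2/4}\,dv.
\end{equation*}
It satisfies $0<V<1$, $V(0^+)=1$, $V(x)\ll x^{-A}$ and $x^mV^{(m)}(x)\ll_m1$. Let $\beta_1(n)=t(n)$ and $\beta_2(n)=\sum_{ab=n}t(a)t(b)$. For $k=1,2$ put
\begin{equation}\label{eq:D}
D_k(Y)=\sum_{n\geq1}\frac{\beta_k(n)}{\sqrt n}V\Big(\frac nY\Big)=\frac1{2\pi i}\int_{(2)}L(1/2+s)^kY^se^{s^2}\frac{ds}s.
\end{equation}
The next lemma has the same form for both signs of the functional equation.

\begin{lem}[The approximate functional equations]\label{lem:afe}
Let $Y_1(\kappa)=\kappa^{5/2}$ and $Y_2(\kappa)=(\kappa/2\pi)^2$. At every point of the spectrum with $\kappa\geq1$,
\begin{equation*}
L(1/2)^k=kD_k(Y_k(\kappa))+O(\kappa^{-1+\epsilon}),\qquad k=1,2.
\end{equation*}
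\end{lem}
\begin{proof}
We move the contour in \eqref{eq:D} to the left. On $\mathcal E$ we cross poles at $s=1/2\pm i\kappa$, whose residues are $O(e^{-\kappa})$ because of the factor $e^{s^2}$.

For $k=1$ we move to $\Re s=-2$. The residue at $0$ is $L(1/2)$, and the new integral is $O(\kappa^4\kappa^{-5})$ by \eqref{eq:conv}.

For $k=2$ put $Y=Y_2(\kappa)$ and $\Phi(s)=L(1/2+s)^2Y^se^{s^2}$. Moving to the imaginary axis, indented at $0$, gives
\begin{equation}\label{eq:half}
2D_2(Y)=L(1/2)^2+\frac1{\pi i}\int_0^\infty\big(\Phi(iv)-\Phi(-iv)\big)\frac{dv}v+O(e^{-\kappa}).
\end{equation}
The square of \eqref{eq:fe} says that $\Phi(-iv)=e^{i\theta(v)}\Phi(iv)$, where
\begin{equation*}
\theta(v)=4\arg\gamma(1/2+iv)-2v\log Y,\qquad\theta(0)=0.
\end{equation*}
By Stirling's formula, $\Re\frac{\Gamma'}{\Gamma}(x+iy)=\log|y|+O(y^{-2})$ for fixed $x>0$. Hence
\begin{equation*}
\theta'(v)=2\log(1-v^2/\kappa^2)+O(\kappa^{-2})\qquad(0\leq v\leq\kappa/2).
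\end{equation*}
So $e^{i\theta(v)}-1\ll(v+v^3)\kappa^{-2}$ in this range, and the same bound is trivial for $v>\kappa/2$. By \eqref{eq:conv}, the integral in \eqref{eq:half} is $O(\kappa^{-1+\epsilon})$.
\end{proof}

\section{Choice of weight function}

Let $g$ be a smooth function supported in a compact interval $I\subset(0,1)$. For a function $P$ on the spectrum and $T\geq2$, define
\begin{equation*}
\langle P\rangle_g=\frac{\pi^2}{2T^2}\int g(\kappa/T)P\,d\nu.
\end{equation*}
The following estimate is our only application of the trace formula.

\begin{lem}\label{lem:orth}
Fix $a>1/2$. For all $n\geq1$,
\begin{equation*}
\langle t(n)\rangle_g=\one_{n=1}\int_0^1yg(y)\,dy+O\Big(\frac1T\Big(\frac n{T^4}\Big)^a\Big).
\end{equation*}
The implied constant depends only on $a$, $I$ and bounds for finitely many derivatives of $g$.
\end{lem}
\begin{proof}
Extend $g$ to an odd function on $\mathbb R$ and put $G(u)=\int g(y)e^{2iyu}dy$. Fix a smooth even function $\chi$, supported in $[-1,1]$ and equal to $1$ near $0$. We apply Lemma \ref{lem:kuz} with
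\begin{equation*}
h(r)=\coth(\pi r)\,g_T(r/T),\qquad g_T(y)=\frac1\pi\int_{\mathbb R}\chi(u/T)G(u)e^{-2iyu}\,du.
\end{equation*}
This is allowed because $g_T$ is odd, entire and rapidly decreasing in horizontal strips.

Every Schwartz seminorm of $(1-\chi(u/T))G(u)$ is negligible. By Fourier inversion the same is true of $g_T-g$, which also vanishes at $0$. Therefore
\begin{equation*}
h(r)=g(|r|/T)+O\big(T^{-A}(1+|r|)^{-3}\big)\qquad(r\in\mathbb R).
\end{equation*}
Using \eqref{eq:hecke} and $|S(1,n;q)|\leq q$, we obtain
\begin{equation}\label{eq:reduce}
\langle t(n)\rangle_g-\one_{n=1}\int_0^1yg(y)\,dy\ll\frac{n^a}{T^A}+\frac1{T^2}\sum_{q\geq1}\Big|H\Big(\frac{4\pi\sqrt n}q\Big)\Big|.
\end{equation}

Put $f(u)=\cos(x\cosh u)$. By \eqref{eq:mehler} and Fourier inversion,
\begin{align*}
H(x)&=\frac2{\pi^2}\int_{\mathbb R}f(u)\int_{\mathbb R}rg_T(r/T)e^{2iru}\,dr\,du\\
&=\frac T{\pi^2i}\int_{\mathbb R}f(u)\frac d{du}\big(\chi(u)G(Tu)\big)\,du.
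\end{align*}
The order of integration may be changed since, by partial integration, the range $|u|>U\geq1$ contributes $O_x((1+|r|)e^{-U})$ to the integral in \eqref{eq:mehler}. In particular, $H(x)\ll T$ for all $x>0$.

Fix an integer $N\geq4a$. As $g$ vanishes near $0$, the function $G$ is the $N$th derivative of the Schwartz function $G_N(u)=\int g(y)(2iy)^{-N}e^{2iyu}dy$. Integrating by parts $N+1$ times gives
\begin{equation*}
H(x)\ll T^{1-N}\int_{-1}^1\big|(f'\chi)^{(N)}(u)\,G_N(Tu)\big|\,du.
\end{equation*}
Let $|u|\leq1$ and $1\leq m\leq N+1$. If $x\leq1$, then $f^{(m)}(u)\ll x^2$, so
\begin{equation}\label{eq:small}
H(x)\ll T^{-N}x^2\qquad(x\leq1).
\end{equation}
Now let $1\leq x\leq T^2$. The first derivative of $x\cosh u$ is $O(x|u|)=O(\sqrt x\,T|u|)$, and the higher ones are $O(x)$. The chain rule gives $f^{(m)}(u)\ll x^{m/2}(1+T|u|)^m$, and hence $H(x)\ll T(x/T^2)^{(N+1)/2}$. Using $H(x)\ll T$ for $x>T^2$, we conclude that
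\begin{equation}\label{eq:large}
H(x)\ll T(x/T^2)^{2a}\qquad(x\geq1).
\end{equation}
Since $2a>1$, the bounds \eqref{eq:small} and \eqref{eq:large} show that the sum over $q$ in \eqref{eq:reduce} is $\ll T^{-N}\sqrt n+T(n/T^4)^a\ll T(n/T^4)^a$.
\end{proof}

We restate the lemma in probabilistic terms. The Hecke relations express each $t(n)$ as a polynomial in the variables $t(p)$, with $p$ prime. We say that a polynomial $P=\sum_{n\leq N}x_nt(n)$ has \emph{length} at most $N$. By \eqref{eq:hecke}, the length of a product is at most the product of the lengths. Let $\|P\|$ be the maximum of $|P|$ when all $t(p)$ range over $[-2,2]$.

In the \emph{Sato-Tate model} we take $t(p)=2\cos\theta_p$, where the $\theta_p\in[0,\pi]$ are independent with density $\frac2\pi\sin^2\theta$. We write $\E$ for the expectation. Here $t(p^m)=\sin((m+1)\theta_p)/\sin\theta_p$, so the $t(n)$ are orthonormal and $|t(n)|\leq\tau(n)$. Thus $x_1=\E[P]$ and $|x_n|\leq\|P\|$. If $\eta>0$ is fixed, $P$ has length at most $T^{4-\eta}$ and $\|P\|\leq T^{10}$, then Lemma \ref{lem:orth} with $a$ large gives
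\begin{equation}\label{eq:model}
\langle P\rangle_g=\E[P]\int_0^1yg(y)\,dy+O(T^{-A}).
\end{equation}

From now on we fix a smooth function $w\geq0$ with compact support in $(0,1)$ and $\int_0^1yw(y)\,dy=1$, and we write $\langle P\rangle=\langle P\rangle_w$.

\section{Mollification}\label{sec:moll}

Fix $0<\Delta<1$ and put $R=T^\Delta$. Fix also an integer $W\geq1$ and put
\begin{equation}\label{eq:F}
F=\frac1{\sigma_{-1}(W)}\sum_{m|W}\frac{t(m)^2}m,\qquad\rho=\frac{\varphi(W)}W.
\end{equation}
The factor $F$ will compensate for the harmonic weight $\alpha_j$. Until Section \ref{sec:remove} we only use that $F\geq0$, that $\E[F]=1$ and that $F$ is a fixed polynomial in the $t(p)$ with $p|W$. Implied constants may now depend on $w$, $\Delta$ and $W$, and $o(1)$ refers to $T\to\infty$.

Let $\sum^*$ denote a sum over squarefree integers coprime to $W$, and let $\xi_p=2-\sqrt p\,t(p)$. Our mollifier is
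\begin{equation*}
\M=\prod_{p|W}\Big(1-\frac{t(p)}{\sqrt p}+\frac1p\Big)\cdot\sums_{r\leq R}\frac1{\varphi(r)}\prod_{p|r}\xi_p.
\end{equation*}
It has length at most $WR$, and $\|\M\|\ll R^{1/2+\epsilon}$. We study the moments
\begin{equation*}
\mathfrak M_k=\big\langle F\M^kL(1/2)^k\big\rangle,\qquad k=1,2.
\end{equation*}
In the model, the Dirichlet series and the Euler product for $L(1/2+s)$ converge absolutely and uniformly on $\Re s=2$. So we may define
\begin{equation*}
I_k(Y)=\frac k{2\pi i}\int_{(2)}\E\big[F\M^kL(1/2+s)^k\big]Y^se^{s^2}\frac{ds}s.
\end{equation*}

\begin{lem}\label{lem:transfer}
For $k=1,2$ we have
\begin{equation*}
\mathfrak M_k=\int_0^1yw(y)I_k(Y_k(Ty))\,dy+o(1).
\end{equation*}
\end{lem}
\begin{proof}
By \eqref{eq:model}, $\langle F|\M|^k\rangle\leq\langle F(1+\M^2)\rangle\ll R^{1+\epsilon}$. Since $\Delta<1$, Lemma \ref{lem:afe} gives
\begin{equation*}
\mathfrak M_k=k\sum_{n\geq1}\frac{\langle F\M^k\beta_k(n)\rangle_{g_n}}{\sqrt n}+o(1),\qquad g_n(y)=w(y)V\Big(\frac n{Y_k(Ty)}\Big).
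\end{equation*}
Each derivative of $g_n$ is bounded uniformly in $n$ and $T$.

Put $\eta=(1-\Delta)/2$. By \eqref{eq:hecke} and the decay of $V$, the terms with $n>T^\eta Y_k(T)$ have a negligible sum, both on the spectrum and in the model. For the other $n$, the length of $F\M^k\beta_k(n)$ is $O(T^{5/2+\Delta+\eta})$ if $k=1$ and $O(T^{2+2\Delta+\eta})$ if $k=2$. Both exponents are less than $4-\eta$, so \eqref{eq:model} applies to each term. Summing over $n$ and using \eqref{eq:D} in the model proves the lemma.
\end{proof}

\section{The mollified first and second moments}\label{sec:moments}

\begin{thm}\label{thm:moments}
We have
\begin{align*}
\mathfrak M_1&=\rho\Delta\log T+O(1),\\
\mathfrak M_2&=2\rho^2\Delta(1+\Delta)\log^2T+O(\log T).
\end{align*}
\end{thm}

We begin with the calculation at one prime. Let $\Re s=2$ and $z=p^{-1/2-s}$. The Euler factor of $L(1/2+s)$ at $p$ is
\begin{equation*}
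\ell_p=\sum_{m\geq0}t(p^m)z^m=(1-t(p)z+z^2)^{-1}.
\end{equation*}

\begin{lem}\label{lem:local}
Put $a_p(s)=2(1-p^{-s})$ and $b_p(s)=p-p^{-2s}+a_p(s)^2$. Then
\begin{gather*}
\E[\ell_p]=1,\qquad\E[\xi_p\ell_p]=2-p^{-s},\\
\E[\ell_p^2]=\frac1{1-z^2},\qquad\E[\xi_p\ell_p^2]=\frac{a_p(s)}{1-z^2},\qquad\E[\xi_p^2\ell_p^2]=\frac{b_p(s)}{1-z^2}.
\end{gather*}
\end{lem}
\begin{proof}
The first three formulas follow from orthonormality. By \eqref{eq:hecke},
\begin{equation*}
(t(p)-2z)\ell_p=-z+(1-z^2)\sum_{m\geq1}t(p^m)z^{m-1}.
\end{equation*}
Hence $\E[(t(p)-2z)\ell_p^2]=0$ and $\E[(t(p)-2z)^2\ell_p^2]=1$, again by orthonormality. Now write $\xi_p=a_p(s)-\sqrt p\,(t(p)-2z)$.
\end{proof}

We also need the elementary estimates
\begin{equation}\label{eq:sums}
\begin{split}
S:=\sums_{r\leq R}\frac1{\varphi(r)}&=\rho\log R+O(1),\\
\sums_{r\leq R}\frac{\log r}{\varphi(r)}&=\frac\rho2\log^2R+O(\log R).
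\end{split}
\end{equation}
For the first, note that the summand is the Dirichlet convolution of $1/n$ with the coefficients of
\begin{equation*}
\prod_{p|W}(1-p^{-1-s})\prod_{p\nmid W}\Big(1+\frac{p^{-s}-p^{-2s}}{p(p-1)}\Big).
\end{equation*}
This Dirichlet series converges absolutely for $\Re s>-1/2$ and equals $\rho$ at $s=0$. The second estimate follows by partial summation.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By Lemma \ref{lem:transfer}, it suffices to prove the two formulas for $I_1(Y)$ with $Y\asymp T^{5/2}$ and for $I_2(Y)$ with $Y\asymp T^2$. We expand $\M^k$ and factor each expectation by independence. The primes dividing $W$ contribute
\begin{equation*}
C_k(s)=\E\bigg[F\prod_{p|W}\Big(\frac{1-t(p)p^{-1/2}+p^{-1}}{1-t(p)p^{-1/2-s}+p^{-1-2s}}\Big)^k\bigg].
\end{equation*}
This function does not depend on $T$, it is holomorphic and bounded for $\Re s\geq-1/4$, and $C_k(0)=1$.

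\emph{The first moment.} By Lemma \ref{lem:local}, $\E[F\M L(1/2+s)]=C_1(s)Q_1(s)$, where
\begin{equation*}
Q_1(s)=\sums_{r\leq R}\frac1{\varphi(r)}\prod_{p|r}(2-p^{-s}).
\end{equation*}
We move the contour to $\Re s=-1/4$, where $Q_1(s)\ll R^{1/4+\epsilon}$. This gives $I_1(Y)=Q_1(0)+o(1)=S+o(1)$, and \eqref{eq:sums} yields the first formula.

\emph{The second moment.} Let $\zeta_W(s)=\zeta(s)\prod_{p|W}(1-p^{-s})$. By Lemma \ref{lem:local},
\begin{gather*}
\E[F\M^2L(1/2+s)^2]=\zeta_W(1+2s)C_2(s)Q_2(s),\\
Q_2(s)=\sums_{r_1,r_2\leq R}\frac1{\varphi(r_1)\varphi(r_2)}\prod_{p|d}b_p(s)\prod_{p|m_1m_2}a_p(s),
\end{gather*}
where $d=(r_1,r_2)$ and $r_i=dm_i$. On the line $\Re s=-1/4$ we have $|a_p(s)|\leq4p^{1/4}$ and $|b_p(s)|\leq18p$, so
\begin{equation*}
Q_2(s)\ll R^\epsilon\sum_{d,m_1,m_2\leq R}d^{-1}(m_1m_2)^{-3/4}\ll R^{1/2+\epsilon}.
\end{equation*}
The integral over this line is therefore $O(R^{1/2+\epsilon}T^{-1/2})=o(1)$. Near $s=0$ we have $2\zeta_W(1+2s)C_2(s)e^{s^2}=\rho/s+O(1)$. Taking the residue there gives
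\begin{equation}\label{eq:residue}
I_2(Y)=\rho\big(Q_2(0)\log Y+Q_2'(0)\big)+O(|Q_2(0)|)+o(1).
\end{equation}

Observe that
\begin{equation*}
a_p(0)=0,\qquad b_p(0)=p-1,\qquad a_p'(0)=b_p'(0)=2\log p.
\end{equation*}
Thus only the terms $r_1=r_2$ contribute to $Q_2(0)$, and $Q_2(0)=S$. The only further terms that contribute to $Q_2'(0)$ are those with $\{r_1,r_2\}=\{r,r/p\}$ for a prime $p|r$. Hence
\begin{equation*}
Q_2'(0)=\sums_{r\leq R}\frac1{\varphi(r)}\sum_{p|r}\Big(\frac{2\log p}{p-1}+4\log p\Big)=4\sums_{r\leq R}\frac{\log r}{\varphi(r)}+O(S),
\end{equation*}
since $\sum_p(p-1)^{-2}\log p$ converges. By \eqref{eq:sums} and \eqref{eq:residue},
\begin{equation*}
I_2(Y)=2\rho^2(\log R\log T+\log^2R)+O(\log T).\qedhere
\end{equation*}
\end{proof}

\section{Removing the harmonic weight}\label{sec:remove}

We now show that, for suitable $W$, the weight $\alpha_jF$ can be used to count any set of cusp forms.

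\begin{lem}\label{lem:remove}
For every $\eta>0$ there is an integer $W$ such that, for all sufficiently large $T$ and every subset $\mathcal N$ of $\{u_j\}$,
\begin{equation*}
\bigg|\frac6{T^2}\sum_{u_j\in\mathcal N}w(\kappa_j/T)-\langle F\one_{\mathcal N}\rangle\bigg|\leq\eta.
\end{equation*}
\end{lem}
\begin{proof}
Consider the polynomial
\begin{equation*}
B=\sum_{n\leq T^{5/4}}\frac{t(n^2)}nV\Big(\frac n{T^{6/5}}\Big).
\end{equation*}
Extending the sum to all $n$ changes it negligibly. So at a cusp form $u_j$ with $\kappa_j\leq T$,
\begin{align*}
B&=\frac1{2\pi i}\int_{(2)}\frac{L_j(1+s,\sym^2)}{\zeta(2+2s)}T^{6s/5}e^{s^2}\frac{ds}s+O(T^{-A})\\
&=\frac{L_j(1,\sym^2)}{\zeta(2)}+O(T^{-1/20+\epsilon}),
\end{align*}
where we moved the contour to $\Re s=-1/4$ and used \eqref{eq:convsym}. The main term equals $12/(\pi^2\alpha_j)$, and $\langle1\rangle=1+o(1)$ by Lemma \ref{lem:orth}. Therefore, uniformly in $\mathcal N$,
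\begin{equation*}
\langle B\one_{\mathcal N}\rangle=\frac6{T^2}\sum_{u_j\in\mathcal N}w(\kappa_j/T)+o(1).
\end{equation*}
By the Cauchy-Schwarz inequality, it remains to find $W$ for which $\lim_{T\to\infty}\langle(B-F)^2\rangle<\eta^2$.

Inserting $t(m)^2=\sum_{n|m}t(n^2)$ in \eqref{eq:F} gives
\begin{equation*}
F=\sum_{n|W}c_n\frac{t(n^2)}n,\qquad c_n=\frac{\sigma_{-1}(W/n)}{\sigma_{-1}(W)}\in[0,1].
\end{equation*}
Put $c_n=0$ for $n\nmid W$. If $m,n\leq T^{5/4}$, then $m^2n^2\leq T^5$, so \eqref{eq:hecke} and Lemma \ref{lem:orth} with $a=3/4$ give
\begin{equation*}
\langle t(m^2)t(n^2)\rangle=\one_{m=n}+O(T^{-1/4+\epsilon}).
\end{equation*}
The coefficient of $t(n^2)$ in $B-F$ is at most $1/n$ in absolute value, so these errors contribute $o(1)$ to $\langle(B-F)^2\rangle$. Since $V(0^+)=1$, dominated convergence gives
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}\langle(B-F)^2\rangle=\sum_{n\geq1}\frac{(1-c_n)^2}{n^2}.
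\end{equation}
Take $W=K!$ and let $K\to\infty$. Each fixed $n$ eventually divides $W$, and then
\begin{equation*}
c_n=\prod_{p|n}\frac{1-p^{-1-v_p(W/n)}}{1-p^{-1-v_p(W)}}\longrightarrow1,
\end{equation*}
where $v_p$ is the $p$-adic valuation. So the right side of \eqref{eq:limit} tends to $0$.
\end{proof}

\section{Non-vanishing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eta>0$ and $0<\Delta<1$. Since $\int_0^12y\,dy=1$, we may choose $w$ with $w\leq2+\eta$. Choose $W$ as in Lemma \ref{lem:remove}. Let $\mathcal N$ be the set of $u_j$ with $L_j(1/2)\neq0$, and recall that all these forms are even.

Since $F\geq0$, the Cauchy-Schwarz inequality and Theorem \ref{thm:moments} give
\begin{equation*}
\langle F\one_{\mathcal N}\rangle+\langle F\one_{\mathcal E}\rangle\geq\frac{\mathfrak M_1^2}{\mathfrak M_2}=\frac\Delta{2(1+\Delta)}+o(1).
\end{equation*}
On $\mathcal E$ we have $|t(m)|\leq\tau(m)$, so $F$ is bounded there. The bound for $\zeta(1+2i\kappa)^{-1}$ then gives $\langle F\one_{\mathcal E}\rangle\ll T^{-1+\epsilon}$. By Lemma \ref{lem:remove},
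\begin{equation*}
\frac{6(2+\eta)}{T^2}\,\#\{u_j\in\mathcal N:\kappa_j\leq T\}\geq\frac\Delta{2(1+\Delta)}-\eta+o(1).
\end{equation*}
Together with \eqref{eq:weyl}, this yields
\begin{equation*}
\liminf_{T\to\infty}\frac{\#\{u_j\in\mathcal N:\kappa_j\leq T\}}{\#\{u_j\text{ even}:\kappa_j\leq T\}}\geq\frac4{2+\eta}\Big(\frac\Delta{2(1+\Delta)}-\eta\Big).
\end{equation*}
The right side tends to $1/2$ as $\eta\to0$ and $\Delta\to1$.
\end{proof}

\end{document}
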